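\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DMex}{Running example: De Morgan algebras}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Pc}{\mathbf{P}}
\newcommand{\MT}{\widetilde{\M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eq}{\approx}
\newcommand{\EE}{\mathrm{2EXPTIME}}
\DeclareMathOperator{\ISP}{\mathbb{ISP}}
\DeclareMathOperator{\HSP}{\mathbb{HSP}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
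\DeclareMathOperator{\id}{id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Checking Admissibility Using Projective Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Test Spaces Method of Cabrer, Freisberg, Metcalfe, and Priestley finds the smallest algebras on which admissibility for a finite algebra $\M$ can be checked, provided that a strong natural duality is available. This paper removes that hypothesis and eliminates the search on which the method depends. For every finite algebra $\M$ with $s$ generators, the minimal test space is unique, represents the projective cover of $\M$, and can be computed in time polynomial in $|M|^s$ and the size of $\M$. It is join-irreducible exactly when $\M$ lies outside the variety generated by its proper subalgebras, which answers a question of those authors. We also show that structural completeness of the quasivariety generated by a given finite algebra is $\Pi_2^p$-complete, whereas admissibility is $\EE$-complete.
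\end{abstract}

\maketitle

\section{Introduction}

A rule is admissible in a logic when the theorems of the logic are closed under it. The notion goes back to Lorenzen~\cite{Lor55}. It has been studied mainly for non-classical logics, which often have admissible rules that cannot be derived (see~\cite{Ryb97}). Logics without such rules are called structurally complete.

For a finite algebra $\M$ with $s$ generators, rules take the form of quasi-identities, and the admissible ones are those valid in the free algebra $\F_\M(s)$. Admissibility and structural completeness are therefore decidable (see~\cite{Ber91,Ryb97}), but by way of an algebra whose size can be doubly exponential. Metcalfe and R\"othlisberger~\cite{MR13} proved that there is a unique smallest set of algebras that can replace $\F_\M(s)$, and gave algorithms that extract this set from the free algebra.

Building on~\cite{CM15}, Cabrer, Freisberg, Metcalfe, and Priestley~\cite{CFMP} showed how to reach the same set without constructing $\F_\M(s)$. Their Test Spaces Method searches the dual space $M^s$ for a small ``test space'' and then decomposes it into join-irreducible parts. It was later applied to all finite Sugihara chains~\cite{CP}. The method requires a strong duality, and many finite algebras have no natural duality at all. Examples include non-abelian nilpotent groups~\cite{QS02} and algebras that generate a congruence distributive variety but lack a near-unanimity term~\cite{DHM95}. The method also comes with no bound on its running time. Finally, the minimal test space is already join-irreducible in every example of~\cite{CFMP}, and Section~9 of that paper asks for necessary and sufficient conditions for this to happen.

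In this paper we extend the method to every finite algebra, and obtain the following results.
\begin{enumerate}
\item The minimal test space is unique. It can be computed in time polynomial in $|M|^s$ and the size of $\M$, without a duality and without backtracking (Propositions~\ref{p:cover} and~\ref{p:TS}, Theorem~\ref{t:merge}).
\item The smallest set of algebras for checking admissibility consists of projective covers of subalgebras of $\M$. A greedy procedure finds it. In the congruence distributive case, the test spaces of its members are found within the same time bound (Theorem~\ref{t:main}).
\item The minimal test space is join-irreducible if and only if $\M$ is not in the variety generated by its proper subalgebras (Theorem~\ref{t:irr}).
\item Deciding whether $\ISP(\M)$ is structurally complete is $\Pi_2^p$-complete, and takes polynomial time for bounded $s$ (Theorem~\ref{t:Pi2}).
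\end{enumerate}
Section~\ref{s:cases} gives lower bounds. In particular, the time bound in~(1) is optimal up to a polynomial, and it cannot be extended to all finite algebras in~(2).

Several ingredients are borrowed. Projective covers are classical for modules~\cite{Bas60} and profinite groups~\cite{FJ}, and no novelty is claimed for their existence in the present setting. The use of projectivity in unification is due to Ghilardi~\cite{Ghi97}. Reducing the image of a transformation by merging one pair at a time is a standard technique for finite automata~\cite{Epp90,Rys92}. The condition in~(3) is a weak form of criticality, for which see~\cite{KV95}. Our $\EE$ lower bounds are reductions from a theorem of Kozik~\cite{Koz09}.

\section{Admissibility and minimal generating sets}\label{s:prelim}

In this section we fix notation and state the results of~\cite{MR13} that we need. For general algebraic background see~\cite{BS81}.

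All languages are finite. A finite algebra $\A$ is presented by its universe and operation tables, whose total size is denoted by $\|\A\|$. Throughout, $\M$ is a non-trivial finite algebra and $m=(m_1,\dots,m_s)$, with $s\geq1$, is a tuple that generates it. We put $\Omega=M^s$ and identify $\F=\F_\M(s)$ with the algebra of term operations $\Omega\to M$. It is freely generated by the projections $\pi_1,\dots,\pi_s$. Let
\[
\Q=\ISP(\F).
\]
A quasi-identity is \emph{admissible} (in $\ISP(\M)$) if every substitution that turns its premises into identities of $\M$ does the same to its conclusion. The quasivariety $\ISP(\M)$ is \emph{structurally complete} if every admissible quasi-identity is valid in $\M$.

Let $\Q'$ be a quasivariety. A non-trivial finite algebra $\A\in\Q'$ is \emph{$\Q'$-subdirectly irreducible} if every family of homomorphisms from $\A$ into members of $\Q'$ that separates the points of $A$ contains an injective map.

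\begin{thm}[{\cite[Sections 3 and 4]{MR13}}]\label{t:MR}\leavevmode
\begin{enumerate}
\item[\rm(a)] The admissible quasi-identities are those valid in $\Q$, and $\Q$ contains all free algebras of $\HSP(\M)$. A finite set $\K\subseteq\Q$ of finite algebras satisfies $\ISP(\K)=\Q$ if and only if $\M\in\HSP(\K)$.
\item[\rm(b)] Every finitely generated quasivariety $\Q'$ is generated by a finite set of finite $\Q'$-subdirectly irreducible algebras, none of which embeds into another. This set is unique up to isomorphism. Among finite generating sets of finite algebras, it minimises the multiset of cardinalities in the multiset order.
\end{enumerate}
\end{thm}

The set in (b) is the \emph{minimal generating set} of $\Q'$. Our object is to find the minimal generating set $\G$ of $\Q$. Note that, by (a), $\ISP(\M)$ is structurally complete if and only if $\M\in\Q$.

\begin{lem}\label{l:retract}
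Let $\G'$ be the minimal generating set of $\Q'$, and let $\K$ be a finite set of finite algebras with $\ISP(\K)=\Q'$. Then each $\A\in\G'$ is a retract of a member of $\K$.
\end{lem}
\begin{proof}
Since $\A$ is $\Q'$-subdirectly irreducible, there is an embedding $\iota\colon\A\to\C$ with $\C\in\K$. The homomorphisms from $\C$ into members of $\G'$ separate points, so $\rho\iota$ is injective for one of them, $\rho$. The codomain of $\rho$ must then be $\A$. Hence $\rho\iota$ is an automorphism, and $(\rho\iota)^{-1}\rho$ is a retraction.
\end{proof}

We call a finite algebra in $\HSP(\M)$ \emph{projective} if it is a retract of a finitely generated free algebra of this variety. Equivalently, every surjective homomorphism onto it from a member of the variety has a right inverse. Such algebras belong to $\Q$.

\section{Test spaces without dualities}\label{s:test}

We now define test spaces using only term operations, and show that the definition agrees with that of~\cite{CFMP} whenever the latter applies.

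A \emph{term map} is a map $t=(t_1,\dots,t_s)\colon\Omega\to\Omega$ with each $t_i\in F$. Term maps are closed under composition, which we write as juxtaposition. For $x\in\Omega$, let $T_x$ be the monoid of term maps that fix $x$, and let $\M_x$ be the subalgebra of $\M$ generated by the entries of $x$. For non-empty $Z\subseteq\Omega$, let
\[
\E(Z)=\{\tau|_Z \mid \tau\in F\}.
\]
This is the subalgebra of $\M^Z$ generated by the projections. For $z\in Z$, evaluation at $z$ is a surjective homomorphism $\ev_z\colon\E(Z)\to\M_z$.

A \emph{test space at $x$} is the image of a member of $T_x$. It is \emph{minimal} if no test space at $x$ has fewer points.

\begin{prop}\label{p:cover}
Let $Y$ be a minimal test space at $x$.
\begin{enumerate}
\item[\rm(a)] Every member of $T_x$ is injective on $Y$, and $Y=\im e$ for an idempotent $e\in T_x$.
\item[\rm(b)] $\E(Y)$ is a retract of $\F$, and $z\mapsto\ev_z$ is a bijection from $Y$ onto the set of homomorphisms $\E(Y)\to\M$.
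\item[\rm(c)] No proper subalgebra of $\E(Y)$ is mapped onto $\M_x$ by $\ev_x$.
\item[\rm(d)] Every test space at $x$ contains a minimal one. If $Y'$ is another minimal test space at $x$, then there are mutually inverse bijections between $Y$ and $Y'$ given by members of $T_x$, and $\E(Y)\cong\E(Y')$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $Y=\im t$ with $t\in T_x$. If $u\in T_x$ were not injective on $Y$, then $ut$ would have a smaller image. In particular $t$ permutes $Y$, so some positive power $e$ of $t$ is the identity on $Y$. This $e$ is idempotent and has image $Y$.

(b) The map $\tau|_Y\mapsto\tau\circ e$ is a well-defined homomorphism, and is a right inverse of the restriction map $\F\to\E(Y)$. Given $h\colon\E(Y)\to\M$, put $z_i=h(\pi_i|_Y)$. Since $e_i|_Y=\pi_i|_Y$, we have $e_i(z)=h(e_i|_Y)=z_i$. Thus $z\in Y$ and $h=\ev_z$. Distinct points give distinct evaluations.

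(c) Suppose that $\ev_x$ maps the subalgebra $\B$ onto $\M_x$. Choose $u_i\in F$ with $u_i|_Y\in B$ and $u_i(x)=x_i$. Then $u\in T_x$, so $eu$ permutes $Y$, and $(eu)^k$ is the identity on $Y$ for some $k\geq1$. Write $(eu)^k=wu$ with $w$ a term map. Then $\pi_i|_Y=w_i(u_1|_Y,\dots,u_s|_Y)\in B$ for each $i$, so $\B=\E(Y)$.

(d) For $u\in T_x$, the set $\im(ue)$ is a minimal test space at $x$ inside $\im u$. Now let $Y'=\im e'$ with $e'\in T_x$. By (a), $e'$ restricts to a bijection $Y\to Y'$, and $(ee')^k$ is the identity on $Y$ for some $k\geq1$. The inverse bijection is therefore the restriction of $(ee')^{k-1}e$. Composition with these two maps gives the required isomorphism.
\end{proof}

Parts (b) and (c) say that $\E(Y)$ is the \emph{projective cover} of $\M_x$ in $\HSP(\M)$. For each $x\in\Omega$ we fix a minimal test space $X_x$ at $x$ and put $\Pc_x=\E(X_x)$. At the generating tuple we write
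\[
X=X_m,\qquad \Pc=\Pc_m,
\]
and from now on $e$ denotes an idempotent in $T_m$ with image $X$.

\begin{lem}\label{l:rank}
Suppose that the image $Y$ of a term map $t$ contains a tuple that generates $\M$. Then $|Y|\geq|X|$. If equality holds, there are mutually inverse bijections between $X$ and $Y$ given by term maps.
\end{lem}
\begin{proof}
Let $t(y)$ generate $\M$. Choose term maps $u$ and $v$ with $u(m)=y$ and $v(t(y))=m$. Then $u'=tu$ maps $X$ into $Y$, and $v'=ev$ maps $Y$ into $X$. Since $v'u'\in T_m$, it permutes $X$, and so $|Y|\geq|X|$. Let $(v'u')^k$ be the identity on $X$, where $k\geq1$. If $|Y|=|X|$, then $v'\colon Y\to X$ is a bijection with inverse $u'(v'u')^{k-1}$.
\end{proof}

Suppose for a moment that an alter ego $\MT$ yields a strong duality on $\ISP(\M)$, and write $\mathsf D(\M)$ for the dual space of $\M$; see~\cite{CD98}. In~\cite[Section~6]{CFMP}, a \emph{TS-configuration} consists of a substructure $\mathbf Y$ of $\MT^s$, a surjective morphism $\gamma\colon\MT^s\to\mathbf Y$, and an embedding $\eta\colon\mathsf D(\M)\to\mathbf Y$.

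\begin{prop}\label{p:TS}
We have $\ISP(\Pc)=\Q$, so a quasi-identity is admissible if and only if it is valid in $\Pc$. If $\MT$ yields a strong duality, then $X$ carries a TS-configuration of minimum size, the algebra dual to it is $\Pc$, and the structure in any TS-configuration of minimum size is isomorphic to $X$.
\end{prop}
\begin{proof}
The algebra $\Pc$ embeds into $\F$ and maps onto $\M$, so the first assertion follows from Theorem~\ref{t:MR}(a).

Under the duality, the morphisms $\MT^s\to\MT$ are the term operations, and the endomorphisms of $\MT^s$ are the term maps. Hence $X$, the set of fixed points of $e$, is a substructure and a retract of $\MT^s$. The morphisms $X\to\MT$ are thus the restrictions of term operations, and they form $\Pc$. The dual of $\ev_m\colon\F\to\M$ is the embedding $h\mapsto h(m)$ of $\mathsf D(\M)$ into $\MT^s$. Its image lies in $X$, because $e(h(m))=h(e(m))=h(m)$. This gives a TS-configuration on $X$.

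Let $(\mathbf Y,\gamma,\eta)$ be any TS-configuration. Then $Y$ is the image of the term map $\gamma$. As the duality is strong, the embedding $\eta\colon\mathsf D(\M)\to\MT^s$ is dual to a surjection $\F\to\M$. This surjection is evaluation at $\eta(\id)$, so $\eta(\id)\in Y$ generates $\M$. Now apply Lemma~\ref{l:rank}.
\end{proof}

\section{The algorithm \textsc{MinTestSpace}}\label{s:merge}

The monoid $T_x$ may be doubly exponentially large, but we need to know only how it acts on pairs. Say that $y,z\in\Omega$ can be \emph{merged at $x$} if $u(y)=u(z)$ for some $u\in T_x$.

\begin{lem}\label{l:merge}
Let $\mathbf S$ be the subalgebra of $\M^3$ generated by the triples $(x_j,y_j,z_j)$ for $1\leq j\leq s$. Then $y$ and $z$ can be merged at $x$ if and only if, for each $i$, there is $c\in M$ with $(x_i,c,c)\in S$. This can be decided, and the table of a merging map found, in time polynomial in $\|\M\|$ and $|M|^s$.
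\end{lem}
\begin{proof}
We have $S=\{(\tau(x),\tau(y),\tau(z))\mid\tau\in F\}$, and the coordinates of a term map can be chosen independently. This proves the equivalence.

The set $S$ is generated in at most $|M|^3$ rounds. In each round, an $r$-ary operation is applied to at most $|M|^{3r}\leq\|\M\|^3$ tuples of arguments. For each new triple, record the operation and the arguments that produced it. The records form a straight-line program with at most $|M|^3$ instructions. Running it on every point of $\Omega$ gives the tables of the required term operations $u_i$.
\end{proof}

On input $\M$ and $x$, the algorithm \textsc{MinTestSpace} proceeds as follows.
\begin{enumerate}
\item[1.] \texttt{Set $Y=\Omega$.}
\item[2.] \texttt{If two distinct points of $Y$ are merged by some $u\in T_x$, replace $Y$ by $u(Y)$ and repeat this step.}
\item[3.] \texttt{Output $Y$.}
\end{enumerate}

\begin{thm}\label{t:merge}
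Whatever choices are made in Step~2, \textsc{MinTestSpace} returns a minimal test space at $x$. It runs in time polynomial in $\|\M\|$ and $|M|^s$.
\end{thm}
\begin{proof}
At every stage $Y$ is the image of a member of $T_x$. Each repetition decreases $|Y|$, so there are fewer than $|M|^s$ repetitions. Each involves at most $|M|^{2s}$ applications of Lemma~\ref{l:merge}. On termination every $t\in T_x$ is injective on $Y$, and so $|\im t|\geq|Y|$.
\end{proof}

\begin{DMex}
Let $\M$ be the four-element De Morgan algebra on $\{0,a,b,1\}$, in which $a$ and $b$ are incomparable and fixed by $\neg$. Writing pairs as words, take $m=ab$. Put
\[
\tau(x,y)=(x\wedge\neg x)\vee\bigl(y\wedge\neg y\wedge(x\vee\neg x)\bigr).
\]
The term map $(x,y)\mapsto(\tau(x,y),\tau(y,x))$ fixes $ab$ and has image $\{ab,ba,aa,bb,00\}$.

No two of these points can be merged. Indeed, any $u\in T_{ab}$ commutes with the automorphism exchanging $a$ and $b$, so it fixes $ba$. It preserves the order $b\prec0,1\prec a$, so it fixes $aa$ and $bb$. It also sends $00$ into $\{0,1\}^2$. We have thus recovered the five-point test space of~\cite{CFMP}, whose algebra has ten elements.
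\end{DMex}

\section{The Test Spaces Method for arbitrary finite algebras}\label{s:method}

In this section we pass from test spaces to the minimal generating set $\G$. The first step is to restrict the candidates.

\begin{prop}\label{p:cand}
Every member of $\G$ is isomorphic to $\Pc_x$ for some $x\in\Omega$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:retract}, each $\A\in\G$ is isomorphic to the image of an idempotent endomorphism $f$ of $\F$. The term map $t=(f(\pi_1),\dots,f(\pi_s))$ is idempotent, and $f(\tau)=\tau\circ t$ for all $\tau\in F$. Hence $\A\cong\E(\im t)$.

Each $x\in\im t$ is fixed by $t$, so $\im t$ contains a minimal test space at $x$, by Proposition~\ref{p:cover}(d). Restriction to this test space gives a surjection $\A\to\Pc_x$. As $x$ ranges over $\im t$, these surjections separate points. Their codomains lie in $\Q$, so one of them is injective.
\end{proof}

Say that $Z\subseteq\Omega$ \emph{determines $m$} if any two term operations that agree on $Z$ also agree at $m$. For $L\subseteq\Omega$ put
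\[
Z_L=X\cap\bigcup\{(M_z)^s\mid z\in X_x\text{ for some }x\in L\}.
\]

\begin{lem}\label{l:det}
The set $\{\Pc_x\mid x\in L\}$ generates $\Q$ if and only if $Z_L$ determines~$m$.
\end{lem}
\begin{proof}
Let $Z$ be the union displayed above, so that $Z_L=X\cap Z$. Each $\Pc_x$ lies in $\Q$ and is a subdirect product of the algebras $\M_z$ with $z\in X_x$. By Theorem~\ref{t:MR}(a), the given set generates $\Q$ exactly when $\M$ lies in the variety generated by all these $\M_z$. Since $m$ generates $\M$, this holds exactly when every $s$-variable identity valid in the $\M_z$ is true at $m$, that is, when $Z$ determines $m$.

If $Z_L$ determines $m$, then so does $Z$. Conversely, suppose that $Z$ determines $m$ and that $\tau,\sigma\in F$ agree on $Z_L$. The set $Z$ is closed under term maps, so $e(Z)\subseteq Z_L$. Hence $\tau\circ e$ and $\sigma\circ e$ agree on $Z$, and therefore at $m$. As $e(m)=m$, we obtain $\tau(m)=\sigma(m)$.
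\end{proof}

Since $Z_L\cup\{m\}\subseteq X$, this condition can be checked by inspecting pairs of elements of $\Pc$. Under congruence distributivity, $\Pc$ is not needed. For $z\in\Omega$, let $R_z$ be the subalgebra of $\M^2$ generated by the pairs $(m_i,z_i)$, and let $\lambda_z$ be the transitive closure of
\[
\{(c,d)\mid (c,b),(d,b)\in R_z\text{ for some }b\in M\}.
\]

\begin{lem}\label{l:CD}
If $\HSP(\M)$ is congruence distributive, then $Z\subseteq\Omega$ determines $m$ if and only if $\bigcap_{z\in Z}\lambda_z$ is the identity relation on $M$.
\end{lem}
\begin{proof}
Let $\theta_y$ be the kernel of $\ev_y\colon\F\to\M_y$. Since $R_z=\{(\tau(m),\tau(z))\mid\tau\in F\}$, the relation $\lambda_z$ corresponds to $\theta_m\vee\theta_z$ under the isomorphism $\F/\theta_m\cong\M$. Now $Z$ determines $m$ exactly when $\theta_m\vee\bigcap_{z\in Z}\theta_z=\theta_m$. By distributivity, the left-hand side equals $\bigcap_{z\in Z}(\theta_m\vee\theta_z)$.
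\end{proof}

We can now state the method.

\medskip
\begin{center}
\begin{tabular}{ll}
\hline
\multicolumn{2}{c}{General Test Spaces Method}\\
\hline\\[-.1in]
1.&\texttt{Compute $X_x$ for every $x\in\Omega$ by} \textsc{MinTestSpace}\texttt{.}\\
2.&\texttt{List $\Omega$ in non-increasing order of $|X_x|$, and set $L=\Omega$.}\\
3.&\texttt{For each $x$ in turn, delete $x$ from $L$ if $Z_{L\setminus\{x\}}$ determines $m$.}\\
4.&\texttt{Output $\E(X_x)$ for each $x\in L$.}\\[.03in]
\hline
\end{tabular}
\end{center}
\medskip

\begin{thm}\label{t:main}
For every non-trivial finite algebra $\M$ with $s$ generators, the method outputs exactly one copy of each member of $\G$, and nothing else. It runs in time polynomial in $\|\M\|$, $|M|^s$, and $\|\Pc\|$. If $\HSP(\M)$ is congruence distributive, then Steps~1--3 can be carried out in time polynomial in $\|\M\|$ and $|M|^s$.
\end{thm}
\begin{proof}
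We show by induction that two statements hold throughout Step~3:
\begin{enumerate}
\item[(i)] the algebras $\Pc_y$ with $y\in L$ include a copy of every member of $\G$;
\item[(ii)] if $y$ has been examined and retained, then $\Pc_y$ is a copy of a member of $\G$ and is not isomorphic to $\Pc_{y'}$ for any other $y'\in L$.
\end{enumerate}
Both hold initially, by Proposition~\ref{p:cand}. Let $x$ be the next point. If the algebras indexed by $L\setminus\{x\}$ include a copy of every member of $\G$, then $x$ is deleted, by Lemma~\ref{l:det}, and both statements persist.

Otherwise $\Pc_x$ is the only remaining copy of a member of $\G$, and we must show that $x$ is retained. Suppose not. By Lemmas~\ref{l:det} and~\ref{l:retract}, $\Pc_x$ is a retract of $\Pc_y$ for some $y\in L\setminus\{x\}$. If $y$ has already been examined, then $\Pc_y\cong\Pc_x$, by (ii) and because no member of $\G$ embeds into another. This is a contradiction.

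If $y$ has not been examined, then $|X_y|\leq|X_x|$. Composition with the retraction $\rho\colon\Pc_y\to\Pc_x$ maps the homomorphisms $\Pc_x\to\M$ injectively to the homomorphisms $\Pc_y\to\M$. By Proposition~\ref{p:cover}(b) and counting, every homomorphism $\Pc_y\to\M$ therefore factors through $\rho$. These homomorphisms separate points, so $\rho$ is an isomorphism. This is again a contradiction, and correctness follows.

Steps~1 and~2, and the computation of each $Z_L$, take time polynomial in $\|\M\|$ and $|M|^s$, by Theorem~\ref{t:merge}. Step~3 makes $|M|^s$ tests. In general we generate $\Pc$ inside $\M^X$ once, and perform each test by comparing pairs of its elements. In the congruence distributive case we use Lemma~\ref{l:CD} instead. Finally, each algebra generated in Step~4 is a retract of $\Pc$, by Lemma~\ref{l:retract}, and so is no larger than $\Pc$.
\end{proof}

\section{Join-irreducibility of the minimal test space}\label{s:irr}

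Given a strong duality, let $\mathcal S_X$ be the lattice of substructures of $X$ generated by unions of images of endomorphisms of $X$. By~\cite[Proposition~5.3]{CFMP}, it is dually isomorphic to the lattice of congruences $\theta$ of $\Pc$ with $\Pc/\theta\in\Q$. Hence $X$ is join-irreducible in $\mathcal S_X$ if and only if $\Pc$ is $\Q$-subdirectly irreducible. The next theorem therefore answers the question in~\cite[Section~9]{CFMP}, by a condition on $\M$ alone.

\begin{thm}\label{t:irr}
The following are equivalent for every non-trivial finite algebra $\M$:
\begin{enumerate}
\item[\rm(1)] $\Pc$ is $\Q$-subdirectly irreducible;
\item[\rm(2)] $\{\Pc\}$ is the minimal generating set of $\Q$;
\item[\rm(3)] $\M$ is not in the variety generated by its proper subalgebras.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\Pc$ generates $\Q$, (1) and (2) are equivalent by Theorem~\ref{t:MR}(b).

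Suppose that (3) fails. The preimages under $\ev_m$ of the proper subalgebras of $\M$ are proper subalgebras of $\Pc$. They lie in $\Q$ and generate a variety containing $\M$, so they generate $\Q$. Thus $\Pc$ is separated by homomorphisms into smaller members of $\Q$, and (1) fails.

Suppose that (3) holds. Then there are $\tau,\sigma\in F$ that differ at $m$ but agree at every tuple that does not generate $\M$. We claim that every homomorphism $f\colon\Pc\to\F$ with $f(\tau|_X)\neq f(\sigma|_X)$ is injective.

Let $t$ be the term map with $t_i=f(\pi_i|_X)$. Then $f(\rho|_X)=\rho\circ t$ for all $\rho\in F$. For $y\in\Omega$, the homomorphism $\ev_y\circ f$ sends $\pi_i|_X$ to $t_i(y)$, so $t(y)\in X$ by Proposition~\ref{p:cover}(b). Since $\tau\circ t\neq\sigma\circ t$, some $t(y)$ generates $\M$. Lemma~\ref{l:rank} now gives $\im t=X$. Hence $\rho\circ t$ determines $\rho|_X$, which proves the claim.

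Any separating family of homomorphisms from $\Pc$ into members of $\Q$ contains a map $g$ that separates $\tau|_X$ and $\sigma|_X$. Compose $g$ with a homomorphism into $\F$ that keeps their images apart. The composite is injective by the claim, so $g$ is injective and (1) holds.
\end{proof}

\begin{coro}\label{c:CD}
Let $\HSP(\M)$ be congruence distributive. Then $\G=\{\Pc\}$ if and only if some subdirectly irreducible quotient of $\M$ is not a homomorphic image of a proper subalgebra of $\M$. In particular, $\G=\{\Pc\}$ whenever $\M$ is subdirectly irreducible.
\end{coro}
\begin{proof}
The algebra $\M$ belongs to a variety exactly when all its subdirectly irreducible quotients do. By J\'onsson's Lemma~\cite{Jon67}, the subdirectly irreducible members of the variety generated by the proper subalgebras of $\M$ are homomorphic images of proper subalgebras of $\M$. Now apply Theorem~\ref{t:irr}.
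\end{proof}

The generating algebras in the case studies of~\cite{CFMP,CP} are subdirectly irreducible and have lattice reducts. The corollary thus explains why no decomposition was needed in any of them.

\begin{DMex}
Every proper subalgebra of the four-element De Morgan algebra satisfies $x\wedge\neg x\leq y\vee\neg y$, and this law fails at $ab$. So the ten-element algebra $\Pc$ is the minimal generator of $\Q$.
\end{DMex}

\section{Structural completeness}\label{s:SC}

The procedures for structural completeness in~\cite{MR13} start from the free algebra. We show here that binary relations on $\M$ suffice. Call a subalgebra of $\A\times\B$ \emph{full} if it projects onto $\A$. The following lemma is elementary and may well be folklore; see~\cite{KS98} for earlier work on simplifying tests for projectivity.

\begin{lem}\label{l:proj}
Let $\K$ be a finite set of finite algebras with $\HSP(\K)=\HSP(\M)$. A finite algebra $\A\in\HSP(\M)$ is projective if and only if, for each $\B\in\K$, every full subalgebra of $\A\times\B$ contains the graph of a homomorphism $\A\to\B$.
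\end{lem}
\begin{proof}
If $\A$ is projective, a right inverse of the projection onto $\A$ supplies the graph.

Conversely, let $\varphi$ map a finitely generated free algebra onto $\A$, and let $\C$ be a subalgebra that is minimal subject to $\varphi(C)=A$. Let $h\colon\C\to\B$ be a homomorphism, with $\B\in\K$. The image of $(\varphi|_C,h)$ is full, so it contains the graph of a homomorphism. The preimage of this graph is a subalgebra of $\C$ that maps onto $\A$, and hence is $\C$. Thus $h$ factors through $\varphi|_C$. Since $\C\in\ISP(\K)$, it follows that $\varphi|_C$ is injective. Its inverse shows that $\A$ is a retract of the free algebra.
\end{proof}

\begin{prop}\label{p:SC}
Let $n=|M|$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\ISP(\M)$ is structurally complete;
\item[\rm(2)] for all full subalgebras $R_1,\dots,R_n$ of $\M^2$ and all distinct $c,d\in M$, there are endomorphisms $f,g_1,\dots,g_n$ of $\M$ such that $f(c)\neq f(d)$ and $(f(b),g_j(b))\in R_j$ for all $b\in M$ and all $j$;
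\item[\rm(3)] the homomorphisms from $\M$ into those $\M_x$ that are projective separate the points of $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1). Since $\M\in\ISP(\F)$ and $\F\in\ISP(\M)$, there are $\varphi\colon\M\to\F$ and $\psi\colon\F\to\M$ with $\psi\varphi(c)\neq\psi\varphi(d)$. As $\F$ is free and $R_j$ is full, there is $\psi_j\colon\F\to\M$ such that $(\psi,\psi_j)$ maps $\F$ into $R_j$. Taking $f=\psi\varphi$ and $g_j=\psi_j\varphi$ proves (2).

Still assuming (1), we have $\ISP(\M)=\Q$. Each member of $\G$ is projective and $s$-generated, by Proposition~\ref{p:cand}, and embeds into $\M$, by Lemma~\ref{l:retract}. It is therefore isomorphic to some $\M_x$, which proves (3). Conversely, (3) implies (1) because finite projective algebras lie in $\Q$.

Now assume (2), and let $\G'$ be the minimal generating set of $\ISP(\M)$. Choose homomorphisms $\rho_1,\dots,\rho_n$ from $\M$ into members of $\G'$ that together separate points. This is possible, with repetitions allowed, because a chain of partitions of $M$ has at most $n$ members.

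Fix $\A\in\G'$, an embedding $\iota\colon\A\to\M$, and a full subalgebra $R$ of $\A\times\M$. If $\rho_j$ has codomain $\A$, put $R_j=\{(b,b')\mid(\rho_j(b),b')\in R\}$. Otherwise put $R_j=M^2$. Each $R_j$ is full, and the maps $f$ provided by (2) separate the points of $M$. Hence the maps $\rho_jf\iota$ separate the points of $A$, and one of them, $\alpha=\rho_jf\iota$, is injective. Its codomain must be $\A$, so $\alpha$ is an automorphism. For the corresponding $g_j$ we have $(\alpha(a),g_j\iota(a))\in R$ for all $a\in A$. Thus $R$ contains the graph of $g_j\iota\alpha^{-1}$.

By Lemma~\ref{l:proj}, $\A$ is projective. So $\G'\subseteq\Q$, and hence $\M\in\Q$.
\end{proof}

\begin{thm}\label{t:Pi2}
Deciding whether a given finite algebra generates a structurally complete quasivariety is $\Pi_2^p$-complete, even in a fixed language. Given $s$ generators, the problem can be solved in time polynomial in $\|\M\|$ and $|M|^s$.
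\end{thm}
\begin{proof}
Condition (2) of Proposition~\ref{p:SC} places the problem in $\Pi_2^p$. For the time bound we use condition (3). By Proposition~\ref{p:cover}, $\M_x$ is projective exactly when $\ev_x\colon\Pc_x\to\M_x$ is injective. This holds exactly when, for every $z\in X_x$, the assignment $x_i\mapsto z_i$ extends to a homomorphism $\M_x\to\M$. Each such condition is checked by generating a subalgebra of $\M^2$. The homomorphisms $\M\to\M_x$ can be listed in the same way, by trying all images of $m$.

For hardness, we reduce from the $\Pi_2^p$-complete problem~\cite{Sto76} of deciding the truth of a Boolean sentence
\[
\forall\xi_1\cdots\forall\xi_k\,\exists\xi_{k+1}\cdots\exists\xi_n\ \Phi,
\]
where $1\leq k<n$ and $\Phi$ is a conjunction of clauses, each on three distinct variables.

\smallskip\noindent\emph{The construction.}
Let $N=\{0,w,v_1,\dots,v_n\}$ and $D=\{0,g,\ell_1,\dots,\ell_{2n}\}$, where the $\ell_j$ list the literals. Put $\ell_0=g$. The elements $v_i$, $\xi_i$, and $\neg\xi_i$ have \emph{index} $i$, and the other elements have no index. Define algebras $\N$ and $\D$ by the following operations.
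\begin{itemize}
\item In both algebras, $p_1(y,z)=y$ and $p_2(y,z)=z$ if $y$ and $z$ have indices and that of $y$ is smaller. Otherwise both values are $0$.
\item In $\N$, $\kappa(v_1,v_2)=w$. In $\D$, $\kappa(g,\ell_j)=\ell_{j+1}$ for $0\leq j<2n$. All other values of $\kappa$ are $0$.
\item In $\D$, $r(y,z_1,z_2,z_3)$ is the literal complementary to $y$ if $y$ is a literal of index greater than $k$ and $z_1,z_2,z_3$ are the complements of the three literals of a clause of $\Phi$. In all other cases, and always in $\N$, its value is $y$.
\end{itemize}
Let $\M=\N\times\D$, which can be built in polynomial time. Since $\{0\}$ is a subalgebra of both factors, $\ISP(\M)=\ISP(\N,\D)$.

The algebra $\D$ is generated by $g$. For any $y\neq g$ in $N$ or $D$, the map sending $g$ to $y$ and all other elements of $D$ to $0$ is a homomorphism. Indeed, $p_1$, $p_2$, and $\kappa$ never take the value $g$ and vanish on $\{0,y\}$, while $r$ is the first projection on $\{0,y\}$ and can alter only literals. Hence $\D$ is free on one generator, and $\D\in\Q$. So $\ISP(\M)$ is structurally complete if and only if $\N\in\Q$.

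\smallskip\noindent\emph{Full subalgebras.}
Identify a truth assignment with the tuple $y=(y_1,\dots,y_n)$ of literals that it makes true. Let $h_y\colon N\to D$ send $v_i$ to $y_i$, and $w$ and $0$ to $0$. This map always preserves $p_1$, $p_2$, and $\kappa$. Since $k<n$, it preserves $r$ exactly when $y$ satisfies $\Phi$.

Let $R$ be a full subalgebra of $\N\times\B$, where $\B\in\{\N,\D\}$, and choose $(v_i,y_i)\in R$ for each $i$. Note that the $v_i$ generate $\N$. There are three cases.
\begin{enumerate}
\item[(A)] Some $y_l$ does not have index $l$. Then $p_1(y_i,y_j)=0$ for some $i<j$, so $(v_i,0)\in R$. Applying $p_1$ and $p_2$ gives $(v_l,0)\in R$ for every $l$. Hence $R$ contains the graph of the zero homomorphism.
\item[(B)] Each $y_i$ has index $i$, and $\B=\N$. Then $R$ contains the graph of the identity.
\item[(C)] Each $y_i$ has index $i$, and $\B=\D$. Then $y$ is a truth assignment.
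\end{enumerate}
Apply this analysis to the graph of a homomorphism. It shows that the homomorphisms from $\N$ into $\N$ or $\D$ are the zero maps, the identity, and the $h_y$ with $y$ satisfying $\Phi$. Only the identity separates $w$ from $0$.

If $\N\in\Q$, then some composite $\N\to\F\to\B$ with $\B\in\{\N,\D\}$ separates $w$ from $0$. This composite is the identity, so $\N$ is projective. Thus $\N\in\Q$ if and only if $\N$ is projective. It remains to show, using Lemma~\ref{l:proj} with $\K=\{\N,\D\}$, that $\N$ is projective exactly when the sentence is true.

\smallskip\noindent\emph{Correctness.}
Suppose that the sentence is true. Only case (C) needs attention. If $y$ satisfies $\Phi$, then $R$ contains the graph of $h_y$. Otherwise $y$ falsifies a clause. Applying $r$ then shows that $(v_i,\xi_i)$ and $(v_i,\neg\xi_i)$ lie in $R$ for every $i>k$. So $R$ contains the graph of $h_{y'}$, where $y'$ is a satisfying assignment that extends $y_1,\dots,y_k$.

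Suppose instead that $y_1,\dots,y_k$ has no satisfying extension. The set
\[
\{(0,0),(w,0)\}\cup\{(v_i,y_i)\mid i\leq k\}\cup\{(v_i,\xi_i),(v_i,\neg\xi_i)\mid i>k\}
\]
is closed under all four operations and is full. It omits $(v_1,0)$, and contains the graph of no $h_{y'}$ with $y'$ satisfying $\Phi$. Hence $\N$ is not projective.
\end{proof}

\section{Case studies and lower bounds}\label{s:cases}

We begin with an algebra that has no natural duality, and then give examples showing how far the bounds of Sections~\ref{s:merge} and~\ref{s:method} can be improved.

\subsection*{The quaternion group}
Let $\M$ be the quaternion group of order $8$, with $s=2$. It is not dualisable~\cite{QS02}. Here $\F$ is a $2$-generated finite $2$-group, and $\M$ maps onto $\mathbb Z_2^2$. By the Burnside basis theorem, no proper subgroup of $\F$ maps onto $\M$, so $\Pc\cong\F$. The proper subgroups of $\M$ are abelian, and Theorem~\ref{t:irr} gives $\G=\{\F\}$. In this case the free algebra cannot be replaced by anything smaller.

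\subsection*{Lattices of height two}
Let $\M$ be the lattice of height two with $s\geq6$ atoms, and let $m$ list the atoms. The set $X$ contains $h(m)$ for every automorphism $h$. Hence
\[
|X|\geq s!\geq(s+2)^{s/2}=|M|^{s/2}.
\]
The running time in Theorem~\ref{t:merge} is therefore within a polynomial of the worst-case size of the output, even for lattices.

\subsection*{Chains with parity}
For $n\geq5$, let $\M$ be the lattice $0<1<\dots<n-1$ with the additional operation $\nu(j)=j\bmod2$.

\begin{prop}
For this algebra $\G=\{\Pc\}$, and
\[
|X|\geq2^{n-3},\qquad \log_2|P|\geq\binom{n-3}{\lfloor(n-3)/2\rfloor}.
\]
\end{prop}
\begin{proof}
A non-identity congruence identifies two consecutive elements, and so, through $\nu$, identifies $0$ and $1$. Thus $\M$ is subdirectly irreducible and Corollary~\ref{c:CD} applies.

Take $s=n-2$ and $m=(2,\dots,n-1)$. For any non-decreasing $x\in\{2,\dots,n-1\}^s$, the set $\{(m_i,x_i)\mid i\leq s\}\cup\{0,1\}^2$ is a subalgebra of $\M^2$. Hence every member of $T_m$ fixes $x$, and so $x\in X$.

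Choosing $x_1=2$ and $x_i\in\{x_{i-1},x_{i-1}+1\}$, we realise every pattern of values of $\nu(x_2),\dots,\nu(x_s)$. This gives the bound on $|X|$. It also shows that the elements $\bigvee_{I\in\mathcal I}\bigwedge_{i\in I}\nu(\pi_i)$ of $\Pc$ are distinct, as $\mathcal I$ ranges over the non-empty families of $\lfloor(n-3)/2\rfloor$-element subsets of $\{2,\dots,s\}$. None of them equals $\pi_1$, and the bound on $|P|$ follows.
\end{proof}

So the smallest algebra for checking admissibility can be doubly exponential in $|M|$, even for a chain with one unary operation.

\subsection*{Variety membership}
Kozik~\cite{Koz09} constructed a finite algebra $\A$, in a finite language $\lang$, for which it is $\EE$-complete to decide whether a given finite $\lang$-algebra $\B$ belongs to $\HSP(\A)$. Membership is unaffected if we replace constants by constant unary operations, or add a binary operation $\circ$ interpreted as the first projection. We assume that both changes have been made.

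\begin{thm}\label{t:2exp}
The following problems are $\EE$-complete, even in a fixed language:
\begin{enumerate}
\item[\rm(a)] given $\M$ and a quasi-identity, decide whether it is admissible in $\ISP(\M)$;
\item[\rm(b)] given $\M$, decide whether it satisfies the conditions of Theorem~\ref{t:irr}.
\end{enumerate}
In {\rm(a)} the quasi-identity may also be fixed.
\end{thm}
\begin{proof}
We may take $s=|M|$, and $|P|\leq|M|^{|M|^s}$. Both problems are therefore in $\EE$, by Proposition~\ref{p:TS} and Theorem~\ref{t:main}.

(a) Given $\B$, let $M$ be the disjoint union of $A$, a copy $A'$ of $A$, the set $B$, and $\{0\}$. The operations of $\lang$ act as before on tuples from $A$ and on tuples from $B$, and take the value $0$ elsewhere. A new unary operation $\beta$ sends each element of $A$ to its copy and everything else to $0$. Consider
\[
\beta(x)\eq\beta(y)\ \Rightarrow\ x\circ x\eq y\circ y.
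\]
A term $u$ containing $\beta$ takes values in $A'\cup\{0\}$, so $\beta(u)$ and $u\circ u$ are constantly $0$. For an $\lang$-term $u$, the value of $\beta(u)$ is non-zero exactly when all variables of $u$ take values in $A$. The value of $u\circ u$ is non-zero exactly when they all take values in $A$ or all take values in $B$.

Hence $\M$ satisfies $\beta(u)\eq\beta(v)$ in exactly two cases. In the first, both $u$ and $v$ contain $\beta$, and then $u\circ u\eq v\circ v$ holds. In the second, $u$ and $v$ are $\lang$-terms with the same variables and $\A\models u\eq v$. Then $u\circ u\eq v\circ v$ holds in $\M$ if and only if $\B\models u\eq v$.

In $\A$ and in $\B$, any identity $u\eq v$ is equivalent to $u\circ v\eq v\circ u$, whose two sides have the same variables. So the displayed quasi-identity is admissible exactly when $\B\in\HSP(\A)$.

(b) Let $b_1,\dots,b_s$ list the elements of $B$, with $s\geq2$ and repetitions allowed. For an $\lang$-algebra $\C$ and a set $W\subseteq\{1,\dots,s\}\times C$, let $\C[W]$ have as its universe the disjoint union of $C$, $W$, $\{q_2,\dots,q_s\}$, and $\{0\}$. The operations of $\lang$ act as before on $C$. There are three new binary operations $\delta$, $\mu$, and $\kappa$, with
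\[
\delta((1,c),(2,d))=q_2,\qquad \delta(q_{i-1},(i,c))=q_i\ \ (3\leq i\leq s),\qquad \mu(q_s,(i,c))=c.
\]
All unspecified values of all operations are $0$.

Put $\B^*=\B[\{(i,b_i)\mid i\leq s\}]$. It is generated by the elements $(i,b_i)$, none of which is a value of an operation. Deleting $(i,b_i)$ therefore leaves a subalgebra $\B_i^*$. Form $\A^*$ from $\A[\{1,\dots,s\}\times A]$ by adding an element $g$, and letting $\kappa(g,\cdot)$ send each element to the next in a list of the non-zero elements that begins with $g$. Unspecified values are again $0$, and $g$ generates $\A^*$.

Let $\M$ be the subalgebra of $\B^*\times\A^*$ generated by
\[
m_1=((1,b_1),g),\qquad m_i=((i,b_i),0)\quad(2\leq i\leq s).
\]
This is a subdirect product, and can be built in polynomial time. Let $\mathcal W$ be the variety generated by the proper subalgebras of $\M$.

The element $m_i$ is the only element of $M$ with first coordinate $(i,b_i)$. A proper subalgebra omits some $m_i$, so it lies in $\B_i^*\times\A^*$. Moreover, $m_1$ generates a proper subalgebra that maps onto $\A^*$. Hence
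\[
\A^*\in\mathcal W\subseteq\HSP(\A^*,\B_1^*,\dots,\B_s^*).
\]
It follows that $\M\in\mathcal W$ if and only if $\B^*\in\mathcal W$. We show that this is equivalent to $\B\in\HSP(\A)$.

Suppose that $\B\in\HSP(\A)$. Let $\C$ be the algebra of $s$-ary term operations of $\A$, with projections $\pi_i$. The members of $C$, the maps $c\mapsto(i,c_i)$, and the constant maps with values $q_2,\dots,q_s,0$ form a subalgebra of $(\A^*)^{A^s}$. It is isomorphic to $\C[\{(i,\pi_i)\mid i\leq s\}]$. The homomorphism $\C\to\B$ with $\pi_i\mapsto b_i$ extends to a homomorphism from this algebra onto $\B^*$. So $\B^*\in\mathcal W$.

Suppose that $\B\notin\HSP(\A)$. Then some identity $u\eq v$ in $s$ variables holds in $\A$ but fails at $(b_1,\dots,b_s)$. Put
\[
\gamma=\delta(\cdots\delta(\delta(x_1,x_2),x_3)\cdots,x_s),\qquad y_i=\mu(\gamma,x_i).
\]
In $\A^*$ and $\B^*$, the term $\gamma$ takes the value $q_s$ if each $x_i$ has the form $(i,c_i)$, and then $y_i=c_i$. In every other case $\gamma$ and all the $y_i$ are $0$. The identity $u(y_1,\dots,y_s)\eq v(y_1,\dots,y_s)$ therefore holds in $\A^*$ and in each $\B_i^*$, but fails in $\B^*$. So $\B^*\notin\mathcal W$.

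Since $\EE$ is closed under complementation, (b) follows.
\end{proof}

\begin{coro}
No algorithm computes the test spaces of the members of $\G$, for all finite algebras $\M$, in time polynomial in $\|\M\|$ and $|M|^s$.
\end{coro}
\begin{proof}
Each member of $\G$ is a retract of $\Pc$. By the counting argument in the proof of Theorem~\ref{t:main}, $\G=\{\Pc\}$ exactly when $\G$ has a single member whose test space has $|X|$ points. Such an algorithm would therefore solve problem (b) in singly exponential time, contrary to the time hierarchy theorem.
\end{proof}

\section{Concluding remarks}

The Test Spaces Method does not depend on natural dualities. Its central object is the projective cover of $\M$, and a test space for this cover can be found by generating subalgebras of $\M^3$. A duality remains useful for describing the resulting algebra, especially for infinite families such as those in~\cite{CP}. The bounds proved here are worst-case bounds, and the algorithms have not been implemented.

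Two questions remain. First, the algebras in Theorem~\ref{t:2exp} have no lattice reducts, and we have not determined the complexity of admissibility for lattice-based algebras. Second, Theorem~\ref{t:Pi2} concerns the quasivariety $\ISP(\M)$. Structural completeness of the variety $\HSP(\M)$ requires in addition that $\ISP(\M)=\HSP(\M)$, and our methods do not address that condition.

\end{document}
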